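\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}
\numberwithin{equation}{section}
\newcommand{\htop}{h_{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\begin{center}{\large\bf Full Entropy Gaps without Specification:\\
Recurrence \& (Ir)Regularity from the Density of Ergodic Measures}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\footnotetext{Key words and phrases: topological entropy; recurrence; irregular point; saturated set; approximate product property; entropy density. AMS classification: 37B20; 37B40; 37A35; 37C45.}

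\begin{abstract}
Tian showed that the gaps between several classes of recurrent and (ir)regular points have full topological entropy, also inside irregular sets and level sets of Birkhoff averages. He assumed the $g$-almost product property, uniform separation, density of periodic points and density of periodic measures. We drop the last three assumptions, weaken the first to the approximate product property, and obtain further gaps.

The main tool involves no tracing of orbits. If the ergodic measures are dense, then every continuum of invariant measures is the limit set of the empirical measures of some point; in particular every invariant measure has a generic point. If they are entropy-dense at every scale, we compute the entropy of these saturated sets exactly. An example shows that ordinary entropy density does not suffice.
\end{abstract}

\section{Introduction}

Let $T:X\to X$ be a continuous map of a compact metric space $(X,d)$. Orbits can be sorted by how often they return and by how their time averages behave. We ask when each of the resulting classes is as large as the whole system. Size is measured by Bowen's entropy $\htop(E)$ of a set $E\subseteq X$, with $\htop(\emptyset)=0$ and $\htop(X)=\htop(T)$.

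\begin{Def}[\cite{Ti}]
An ordered family $\{Z_1,\dots,Z_k\}$ has \emph{full entropy gaps} with respect to $Y\subseteq X$ if $\htop(Y\cap Z_{i+1}\setminus Z_i)=\htop(Y)$ for $1\le i<k$.
\end{Def}

A point $x$ belongs to $A$, $W$, $QW$, $BR$ or $Rec$ if its set of return times to each of its neighbourhoods is, respectively, syndetic, of positive lower density, of positive upper density, of positive upper Banach density, or nonempty. Thus $A$ is the union of the minimal sets. The periodic and non-wandering sets are $Per$ and $\Omega$.

Let $M(T,X)$ be the set of invariant probability measures and $S_\mu$ the support of $\mu$. Let $M_x$ be the set of limit points of $\Upsilon_n(x)=\frac1n\sum_{i<n}\delta_{T^ix}$. Put
\[
C_x=\overline{\textstyle\bigcup_{\mu\in M_x}S_\mu},\qquad
V=\{x\in QW:\ S_\mu=C_x\text{ for some }\mu\in M_x\}.
\]
Then $Per\subseteq A\subseteq W\subseteq V\subseteq QW\subseteq BR\subseteq Rec\subseteq\Omega$. The \emph{saturated set} of $K\subseteq M(T,X)$ is $G_K=\{x:M_x=K\}$, and $G_\mu=G_{\{\mu\}}$. The quasiregular, regular and irregular sets are
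\[
QR=\bigcup_{\mu}G_\mu,\qquad R=\bigcup_{\mu\text{ ergodic}}(G_\mu\cap S_\mu),\qquad I=X\setminus QR.
\]
For continuous $\phi:X\to\mathbb R$, let $R_{\phi,a}$ be the set where the Birkhoff averages of $\phi$ converge to $a$. Put $R_\phi=\bigcup_aR_{\phi,a}$, $I_\phi=X\setminus R_\phi$, and
\[
L_\phi=\Big\{\int\phi\,d\mu:\mu\in M(T,X)\Big\},\qquad
H_\phi(a)=\sup\Big\{h_\mu:\int\phi\,d\mu=a\Big\}.
\]

Tian \cite{Ti} proved that $\{A\cup R,QR,W,V,QW,I\}$ has full entropy gaps with respect to $X$, $R_\phi$ and $R_{\phi,a}$ for $a\in\Int L_\phi$, and that $\{QR,W,V,QW,I\}$ has them with respect to $I_\phi$. He used the four assumptions listed in the abstract, and asked whether Bowen's specification, or almost specification, is enough by itself.

Huang, Tian and Wang \cite{HTW} added the gap $BR\setminus QW$. Assuming the $g$-almost product property and a fully supported invariant measure, they also computed $\htop(G_K)$ without uniform separation when $K$ lies in the convex hull of finitely many measures. Such a $G_K$ never meets $QW\setminus V$. Dong, Hou, Lin and Tian \cite{DHLT} proved that non-recurrent points have full entropy under almost specification or shadowing. Minimal sets of large entropy were obtained under shadowing in \cite{LO} and for expanding or hyperbolic systems in \cite{DT}. For the latter systems and certain subshifts, \cite{HLTYZ} finds them inside level sets. See also \cite{Th,HLT} for full entropy results under weak forms of specification, and \cite{JT} for the topological size of $Rec\setminus BR$ in full shifts.

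\subsection{Main Results}

The approximate product property of Pfister and Sullivan \cite{PS05} is recalled in Section~\ref{s:pre}. It follows from specification, from the $g$-almost product property and from almost specification. It provides tracing with one fixed accuracy at a time.

\begin{Thm}\label{t:main}
Let $T$ have the approximate product property and let $\phi$ be continuous. In the statements about $R_{\phi,a}$, let $a\in\Int L_\phi$.
\begin{enumerate}
\item[(1)] $\{Per,A,A\cup R,QR,W,V,QW,I\}$ has full entropy gaps with respect to $X$, $R_\phi$ and $R_{\phi,a}$. The family $\{QR,W,V,QW,I\}$ has them with respect to $I_\phi$.
\item[(2)] $\{Per,A,W,V,QW,BR,Rec,\Omega\}$ has full entropy gaps with respect to $X$ and $I_\phi$. The family $\{Per,A,W,V,QW,BR\}$ has them with respect to $R_\phi$ and $R_{\phi,a}$.
\item[(3)] If $\Int L_\phi\neq\emptyset$, then $\htop(R_{\phi,a})=H_\phi(a)$ and $\htop(I_\phi)=\htop(T)$.
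\end{enumerate}
\end{Thm}

The entropy may be infinite, and no periodic point or fully supported measure is required. The endpoints of $L_\phi$ must be excluded even for full shifts \cite{Ti}. We do not decide the gaps $Rec\setminus BR$ and $\Omega\setminus Rec$ inside $R_\phi$ and $R_{\phi,a}$.

Most of Theorem~\ref{t:main} follows from a property of the invariant measures alone. An \emph{observation} is a finite family $f=(f_b)_{b\in\cA}$ of strictly positive continuous functions on $X$ with sum $1$. Regard $f(x)$ as a probability vector, with Shannon entropy $H(f(x))$. Define measures on $\cA^\N$, and an entropy, by
\begin{equation}\label{e:def}
P_x=\bigotimes_{i\ge0}f(T^ix),\qquad Q_\mu=\int P_x\,d\mu(x),\qquad
h(\mu,f)=h(Q_\mu)-\int H(f(x))\,d\mu(x).
\end{equation}
Here $\mu\in M(T,X)$, and $h(Q_\mu)$ is the entropy of $Q_\mu$ under the shift $\sigma$. We shall see that $\sup_fh(\mu,f)=h_\mu$. Computing entropy from partitions of unity goes back to \cite{GLW}, and the comparison of scales is in the spirit of \cite{Do2}.

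\begin{Def}
A family $\cE$ of ergodic measures is \emph{entropy-dense} if every $\mu\in M(T,X)$ is a limit of measures $\nu_j\in\cE$ with $\liminf h_{\nu_j}\ge h_\mu$. It is \emph{entropy-dense at every scale} if, for every observation $f$, every $\mu$ is a limit of measures $\nu_j\in\cE$ with $\liminf h(\nu_j,f)\ge h(\mu,f)$.
\end{Def}

Let $C=\overline{\bigcup_\mu S_\mu}$ be the measure centre and $D=\{x\in C:\omega_T(x)=C\}$.

\begin{Thm}\label{t:sat}
Let $K\subseteq M(T,X)$ be nonempty, compact and connected, and let $U$ be an open set meeting $C$.
\begin{enumerate}
\item[(1)] If the ergodic measures are dense in $M(T,X)$, then $G_K\cap D\cap U\neq\emptyset$.
\item[(2)] If they are entropy-dense at every scale, then
\[
\htop(G_K\cap D\cap U)=\htop(G_K)=\sup_f\inf_{\mu\in K}h(\mu,f).
\]
In particular $\htop(G_\mu)=h_\mu$ for every $\mu\in M(T,X)$.
\item[(3)] If they are entropy-dense and $T$ has uniform separation (for instance, $T$ is expansive), then (2) applies and the common value is $\inf_{\mu\in K}h_\mu$.
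\end{enumerate}
\end{Thm}

Part (3) is the theorem of Pfister and Sullivan \cite{PS07}, with the $g$-almost product property replaced by its consequence, entropy density. The earlier versions of (1) known to us, such as \cite{Si,PS07,GK,DJKM}, all glue orbit segments. Formulas at a fixed scale under the $g$-almost product property appear in work on metric mean dimension \cite{Yu}.

\begin{Thm}\label{t:gaps}
Suppose that the ergodic measures $\nu$ with $S_\nu\neq C$ are entropy-dense at every scale. Put
\begin{gather*}
E_1=R\setminus A,\qquad E_2=(W\cap QR)\setminus(A\cup R),\qquad E_3=(BR\cap QR)\setminus QW,\\
E_4=(W\cap I)\setminus A,\quad E_5=V\setminus W,\quad E_6=QW\setminus V,\quad E_7=(BR\cap I)\setminus QW.
\end{gather*}
Let $U$ be an open set meeting $C$ and let $\phi$ be continuous. Then
\[
\htop(E_i\cap D\cap U\cap Y)=\htop(Y)
\]
for all $i$ if $Y$ is $X$, $R_\phi$ or $R_{\phi,a}$ with $a\in\Int L_\phi$, and for $i\ge4$ if $Y=I_\phi$. The conclusion of Theorem~\ref{t:main}(3) also holds.
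\end{Thm}

\subsection{Applications to Standard Examples}

Theorem~\ref{t:main} covers mixing interval maps, time-$t$ maps ($t\ne0$) of mixing Anosov flows, systems with the gluing orbit property and transitive systems with shadowing; see \cite{Ti,KLO,Su2} for their tracing properties. Theorem~\ref{t:gaps} also covers the square-free subshift, which does not have the approximate product property (Section~\ref{s:ex}).

\subsection{Answers to Earlier Questions}

Theorem~\ref{t:main}(1) answers Tian's question affirmatively, for both specification and almost specification. Since $A\cap I_\phi\subseteq A\setminus R$, part (2) gives full entropy for $A\setminus R$, a set left undecided in \cite{Ti}. The square-free subshift exhibits the six types of statistical behaviour whose existence is left open in \cite{DHLT}.

\subsection{Layout of the Paper}

Section~\ref{s:pre} collects definitions and quoted results, and Section~\ref{s:obs} studies $h(\mu,f)$. Theorem~\ref{t:sat} is proved in Section~\ref{s:sat}. All arguments that trace orbits are in Section~\ref{s:app}. Section~\ref{s:proofs} proves Theorems~\ref{t:gaps} and~\ref{t:main}, and Section~\ref{s:ex} contains two examples.

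\section{Entropy, Approximate Product Property \& Recurrence}\label{s:pre}

\subsection{Measures and entropy}

Choose continuous $\phi_i:X\to[0,1]$, $i\geq1$, spanning a dense subspace of the continuous functions, and put $\rho(\mu,\nu)=\sum_i2^{-i}|\int\phi_i\,d(\mu-\nu)|$. This metric comes from a norm and induces the weak$^*$ topology on probability measures. It satisfies $\rho\le1$ and $\rho(\Upsilon_n(T^ix),\Upsilon_n(x))\le i/n$. By subadditivity,
\[
v(\mu):=\inf_n\int\rho(\Upsilon_n(x),\mu)\,d\mu(x)
\]
is a limit, so it is the mean distance from $\mu$ to its ergodic components. Hence $v$ is upper semicontinuous (u.s.c.) on $M(T,X)$ and vanishes exactly at the ergodic measures.

Write $S_n\phi=\sum_{i<n}\phi\circ T^i$. Let $B_n(x,\eps)$ and $\diam_n$ denote open balls and diameters for the metric $\max_{i<n}d(T^ix,T^iy)$. Let $\htop(E,\eps)$ be the infimum of the $t\geq0$ such that $E$ has countable covers by balls $B_{n_i}(x_i,\eps)$ with $\min n_i$ arbitrarily large and $\sum e^{-tn_i}$ arbitrarily small. Then $\htop(E)=\lim_{\eps\to0}\htop(E,\eps)$. It is monotone and countably stable. Of the following facts, the first two are from \cite{Bo} and the third is immediate.
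\begin{enumerate}
\item[(B1)] If $\mu\in M(T,X)$ and $\mu(E)=1$, then $\htop(E)\ge h_\mu$.
\item[(B2)] $\htop\{x: h_\mu\le t\text{ for some }\mu\in M_x\}\le t$. In particular $\htop(R_{\phi,a})\le H_\phi(a)$.
\item[(B3)] If a measure $m$ satisfies $m(E)>0$ and $m(B_n(x,\eps))\le Be^{-tn}$ for all $x,n$, then $\htop(E)\ge t$.
\end{enumerate}
For an alphabet $\cA$, put $\Phi(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)+\delta\log\#\cA$. This is the concave function in Fano's inequality. For $\delta\le1/2$, a Hamming ball of radius $\delta n$ in $\cA^n$ has at most $e^{n\Phi(\delta)}$ elements.

\subsection{Tracing and separation}

Fix $n,\delta,\eps$. Given integers $\tau_i\in[n,(1+\delta)n]$, put $t_i=\tau_0+\dots+\tau_{i-1}$. A point $z$ \emph{traces} $(x_i)_{i\ge0}$ with gaps $\tau=(\tau_i)$ if
\[
\#\{0\le j<n:\ d(T^{t_i+j}z,T^jx_i)>\eps\}\le\delta n\qquad\text{for all }i\geq 0.
\]
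The map $T$ has the \emph{approximate product property} if, for all $\delta,\eps>0$ and all sufficiently large $n$, every sequence in $X$ is traced by some point with some gaps.

A set is \emph{$(\delta,n,\eps)$-separated} if any two of its points satisfy $d(T^jx,T^jy)>\eps$ for at least $\delta n$ indices $j<n$. It is \emph{$(n,\eps)$-separated} if they do so for at least one. Put $X_{n,F}=\{x:\Upsilon_n(x)\in F\}$. We quote four results.
\begin{enumerate}
\item[(Q1)] \cite[Proposition 2.1]{PS05} If $\mu$ is ergodic and $t<h_\mu$, there are $\delta^*,\eps^*>0$ such that, for every neighbourhood $F$ of $\mu$ and all large $n$, the set $X_{n,F}$ contains a $(\delta^*,n,\eps^*)$-separated set with at least $e^{tn}$ points.
\item[(Q2)] \cite{Su1} A uniquely ergodic system with the approximate product property has zero entropy.
\item[(Q3)] For every $N\ge2$ there is a minimal, uniquely ergodic subshift $\Sigma_N$ on $N$ symbols whose measure is mixing and has entropy greater than $\log(N/2)$. This is Krieger's theorem on strictly ergodic symbolic models \cite{Kr,DGS}, applied to a Bernoulli shift.
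\item[(Q4)] \cite{Do1} There is a Toeplitz subshift $Z_0$ whose invariant measures form the Poulsen simplex. That is, it is not uniquely ergodic and its ergodic measures are dense.
\end{enumerate}
We take all subshifts one-sided. \emph{Uniform separation} \cite{PS07} means that for each $\eta>0$ one pair $\delta^*,\eps^*$ works in (Q1) for all ergodic $\mu$, with $t=h_\mu-\eta$.

\subsection{Recurrence of transitive points}

\begin{Lem}\label{l:rec}
Let $x\in D$. Then $x\in BR$, and $x\in A$ only if $C$ is minimal. Moreover
\begin{gather*}
x\in W\iff S_\mu=C\text{ for all }\mu\in M_x,\qquad x\in QW\iff C_x=C,\\
x\in V\iff S_\mu=C\text{ for some }\mu\in M_x.
\end{gather*}
If $D\neq\emptyset$, then $C$ is not a finite union of proper closed invariant subsets.
\end{Lem}

\begin{proof}
By the portmanteau theorem, any point $x$ lies in $W$ if and only if $x\in S_\mu$ for all $\mu\in M_x$, and in $QW$ if and only if $x\in C_x$. A closed invariant subset of $C$ that meets $D$ equals $C$. This proves everything except $x\in BR$. An open neighbourhood of $x$ has positive measure for some ergodic measure, so some $y\in C$ visits it with positive frequency. The orbit of $x$ follows that of $y$ for arbitrarily long times, so $x\in BR$.
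\end{proof}

\section{Entropy at a Fixed Scale}\label{s:obs}

For an observation $f$, put $p_n(x,w)=\prod_{i<n}f_{w_i}(T^ix)$ and write $[w]_n$ for the cylinder of $w_0\dots w_{n-1}$. Thus $Q_\mu[w]_n=\int p_n(x,w)\,d\mu(x)$. The measure $\hat\mu=\int\delta_x\times P_x\,d\mu$ is invariant under $T\times\sigma$. By \eqref{e:def}, $h(\mu,f)$ is a mutual information rate:
\begin{equation}\label{e:mi}
h(\mu,f)=\lim_n\frac1n\int\log\frac{p_n(x,w)}{Q_\mu[w]_n}\,d\hat\mu
=\lim_n\frac1n\,\mathrm I(x\,;w_0\dots w_{n-1}).
\end{equation}
The product of two observations is $f\times g=(f_bg_{b'})_{b,b'}$.

\begin{Lem}\label{l:basic}
\begin{enumerate}
\item[(a)] $h(\cdot,f)$ is nonnegative, affine and u.s.c., and $h(\mu,f)$ is the mean of its values on the ergodic components of $\mu$. If $\mu$ is ergodic, so is $Q_\mu$.
\item[(b)] $h(\cdot,f\times g)-h(\cdot,f)$ is nonnegative and u.s.c.
\item[(c)] $\sup_fh(\mu,f)=h_\mu$.
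\end{enumerate}
\end{Lem}

\begin{proof}
(a) The map $\mu\mapsto Q_\mu$ is continuous and affine, and $Q_\mu$ is a factor of the product of $\mu$ with an i.i.d.\ uniform process. The claims follow from \eqref{e:mi} and the corresponding properties of entropy on $\cA^\N$.

(b) Nonnegativity follows from \eqref{e:mi}. Up to a continuous term, the difference is the conditional entropy rate of one finite-valued process given another. By subadditivity this is an infimum of continuous functions.

(c) Let $\xi$ be a finite Borel partition and $\xi^n=\bigvee_{i<n}T^{-i}\xi$. If each $\log f_b$ varies by at most $\eta$ on the atoms of $\xi$, then $Q_\mu[w]_n\ge\mu(\xi^n(x))e^{-\eta n}p_n(x,w)$. So $h(\mu,f)\le h_\mu+\eta$. Conversely, given $\xi=\{\xi_b\}_{b\in\cA}$ and small $\delta>0$, regularity gives $f$ with $\sum_b\int_{\xi_b}f_b\,d\mu>1-\delta$. By Fano's inequality, $\mathrm I(x\,;w_0\dots w_{n-1})\ge H_\mu(\xi^n)-n\Phi(\delta)$.
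\end{proof}

In the next lemma it is essential that the constants do not depend on $\mu$.

\begin{Lem}\label{l:pliss}
Given $f$ and $t'<t''$, there are $\eps,B_0>0$ and $c\in(0,1)$ with the following property. For every $\mu\in M(T,X)$ with $h(\mu,f)\ge t''$ there is a closed set $P(\mu)$ with $\mu(P(\mu))\ge c$ and
\[
\mu(P(\mu)\cap E)\le B_0e^{-t'n}\qquad\text{for all $n\geq1$ and Borel $E$ with }\diam_nE\le\eps .
\]
\end{Lem}

\begin{proof}
Put $\eta=(t''-t')/3$ and $\beta=\min_{b,x}f_b(x)$. Choose $\eps$ so that each $\log f_b$ varies by at most $\eta$ over distances at most $2\eps$. Write $Q=Q_\mu$ and $q(w)=Q(w_0\mid w_1,w_2,\dots)$. Prefixing a letter to a cylinder multiplies its $Q$-measure by at least $\beta$, so $\beta\le q\le1$ almost everywhere. The function $u(x,w)=\log f_{w_0}(x)-\log q(w)$ therefore satisfies $|u|\le\log(1/\beta)$ and $\int u\,d\hat\mu=h(\mu,f)$.

Let $u'=u-h(\mu,f)+\eta$ and $\Gamma=\{S_nu'\ge0\text{ for all }n\ge1\}$. The maximal ergodic theorem, applied to $-u'$, gives $\int_\Gamma u'\,d\hat\mu\ge\int u'\,d\hat\mu=\eta$. Hence
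\[
\hat\mu(\Gamma)\ge\frac{\eta}{\eta+\log(1/\beta)}=:2c .
\]
Next, $q_n(w)=\prod_{i<n}q(\sigma^iw)$ is the conditional probability of $[w]_n$ given $\sigma^nw$. Thus $\int Q[w]_n/q_n(w)\,dQ\le1$. Choose $N$ with $\sum_{n\ge N}e^{-\eta n}\le c$. By Markov's inequality, on a subset of $\Gamma$ of measure at least $c$ we have, for all $n\ge N$,
\[
Q[w]_n\le e^{\eta n}q_n(w)=e^{\eta n-S_nu(x,w)}p_n(x,w)\le e^{-(t''-2\eta)n}p_n(x,w).
\]
On the other hand $Q[w]_n\ge\mu(B_n(x,2\eps))e^{-\eta n}p_n(x,w)$. So the closed set
\[
P(\mu)=\{x:\ \mu(B_n(x,2\eps))\le e^{-t'n}\text{ for all }n\ge N\}
\]
has measure at least $c$. If $\diam_nE\le\eps$ and $x\in E\cap P(\mu)$, then $E\subseteq B_n(x,2\eps)$. Take $B_0=e^{|t'|N}$.
\end{proof}

\begin{Lem}\label{l:count}
Given $\eps,\eta>0$, there is an observation $f$ with the following property. Every $\mu\in M(T,X)$ has a neighbourhood $F$ such that, for large $n$, each $(n,\eps)$-separated subset of $X_{n,F}$ has at most $e^{n(h(\mu,f)+\eta)}$ points.
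\end{Lem}

\begin{proof}
Let $\cA\subseteq X$ be the set of centres of a finite cover by open $\eps/2$-balls. Choose $\delta<1/4$ with $2\delta+\Phi(2\delta)<\eta$. Choose $f$ so that, for every $x$, the vector $f(x)$ gives mass at most $\delta$ to $\{b:d(x,b)\ge\eps/2\}$.

Fix $\mu$ and put $h=h(\mu,f)$. Let $Q'$ be the $k$-step Markov approximation of $Q_\mu$, with $k$ so large that $h(Q')<h(Q_\mu)+\delta$. Under $P_x$, the variable $\log(p_n(x,w)/Q'[w]_n)$ is, up to a bounded error, a sum of $n$ uniformly bounded $k$-dependent variables. The $i$-th has mean $\chi(T^ix)$, where $\chi$ is continuous and $\int\chi\,d\mu<h+\delta$. Let $F=\{\lambda:\int\chi\,d\lambda<h+\delta\}$.

For $x\in X_{n,F}$, let $\mathcal W_x$ be the set of $w\in\cA^n$ such that $Q'[w]_n\ge e^{-n(h+2\delta)}p_n(x,w)$ and $d(T^ix,w_i)<\eps/2$ for all but at most $2\delta n$ indices. By Chebyshev's inequality, $P_x(\mathcal W_x)\ge1/2$ for large $n$, uniformly in $x$. So $Q'(\mathcal W_x)\ge\frac12e^{-n(h+2\delta)}$.

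If $w\in\mathcal W_x$, changing at most $2\delta n$ letters gives a word that is $\eps/2$-close to the orbit of $x$ at every index. Such a word determines $x$ within an $(n,\eps)$-separated set. Hence each $w$ lies in $\mathcal W_x$ for at most $e^{n\Phi(2\delta)}$ points of that set. The set therefore has at most $2e^{n(h+2\delta+\Phi(2\delta))}$ points.
\end{proof}

\begin{Lem}\label{l:us}
Suppose that $T$ has uniform separation. For each $\eta>0$ there is an observation $g$ with $h(\mu,g)\ge h_\mu-\eta$ for all $\mu\in M(T,X)$. Every entropy-dense family is entropy-dense at every scale.
\end{Lem}

\begin{proof}
For ergodic $\mu$, the first claim follows by comparing uniform separation with Lemma~\ref{l:count}, both applied with $\eta/2$. The ergodic decomposition gives it in general. Now let $\nu_j\to\mu$ with $\liminf h_{\nu_j}\ge h_\mu$. Given $f$, put $\Delta=h(\cdot,f\times g)-h(\cdot,f)$. Then $h(\nu_j,f)\ge h_{\nu_j}-\eta-\Delta(\nu_j)$. Lemma~\ref{l:basic} gives
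\[
\liminf h(\nu_j,f)\ge h_\mu-\eta-\Delta(\mu)\ge h(\mu,f)-\eta,
\]
and $\eta$ is arbitrary.
\end{proof}

\section{Saturated Sets without Tracing}\label{s:sat}

\begin{Thm}\label{t:engine}
Let $\cC\subseteq M(T,X)$ be a compact convex set in which the ergodic measures are dense, and put $X_\cC=\overline{\bigcup_{\mu\in\cC}S_\mu}$. Let $K\subseteq\cC$ be nonempty, compact and connected, and let $U$ be an open set meeting $X_\cC$. Then
\[
\{x\in U\cap X_\cC:\ M_x=K,\ \omega_T(x)=X_\cC\}
\]
is nonempty and has entropy at least $\inf_{\mu\in\cC}h(\mu,f)$, for every observation $f$.
\end{Thm}

We shall move through $\cC$ in small steps, from one ergodic measure to the next, and carry along a distribution of initial points. Each step changes that distribution very little on the time scales already treated.

Fix $f$ and $t<t'<t'':=\inf_\cC h(\cdot,f)$; negative $t,t'$ are allowed. Take $\eps,c$ and $P(\cdot)$ from Lemma~\ref{l:pliss}. For a finite measure $m$ put
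\[
\beta_n(m)=\sup\{m(E):E\text{ closed},\ \diam_nE\le\eps\},\qquad \|m\|_t=\sup_{n\ge1}e^{tn}\beta_n(m).
\]
Covering $X$ by finitely many closed sets of diameter at most $\eps$ shows that
\begin{equation}\label{e:push}
\|T_*m\|_{t'}\le\mathrm{const}\cdot\|m\|_{t'} .
\end{equation}
Each $\beta_n$ is u.s.c. Indeed, if $m_j\to m$ and $E_j\to E$ in the Hausdorff metric, then $\diam_nE_j\to\diam_nE$ and $\limsup m_j(E_j)\le m(E)$. Treating small and large $n$ separately, we obtain
\begin{equation}\label{e:usc}
m_j\to m,\quad\sup_j\|m_j\|_{t'}<\infty\quad\Longrightarrow\quad\limsup_j\|m_j\|_t\le\|m\|_t .
\end{equation}

\begin{Lem}\label{l:step}
Let $r,\gamma\in(0,1]$ and $s=cr/8$. Let $\nu,\mu\in\cC$ with $\nu$ ergodic, and let $\nu_j\in\cC$ converge to $(1-s)\nu+s\mu$. Let $m\ll\nu$ be a probability measure. After passing to a subsequence, there are probability measures $m_j\ll\nu_j$ and an integer $N$ such that
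\begin{enumerate}
\item[(i)] $m_j\to m'$ for some $m'\le(1+\gamma)m$;
\item[(ii)] $\sup_j\|m_j\|_{t'}<\infty$;
\item[(iii)] for every $j$ and $m_j$-almost every $x$, $\rho(\Upsilon_n(x),\nu)\le r$ for all $n\ge N$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $k$ so that $u(x)=\rho(\Upsilon_k(x),\nu)$ has $\int u\,d\nu<s$. Since $u$ is continuous and $0\le u\le1$, we have $\int u\,d\nu_j<2s$ for large $j$. By the maximal inequality, the set
\[
\Gamma_j=P(\nu_j)\cap\{x:\ S_nu(x)\le nr/2\text{ for all }n\ge1\}
\]
has $\nu_j(\Gamma_j)\ge c-4s/r=c/2$. The measure $\frac1n\sum_{l<n}\Upsilon_k(T^lx)$ is within $k/n$ of $\Upsilon_n(x)$. So convexity gives
\begin{equation}\label{e:dev}
\rho(\Upsilon_n(T^ix),\nu)\le r/2+(k+i)/n\qquad(x\in\Gamma_j,\ n\ge1,\ i\ge0).
\end{equation}

Let $\lambda_j=\nu_j|_{\Gamma_j}$, and pass to a subsequence with $\lambda_j\to\lambda$. Then $\lambda\le(1-s)\nu+s\mu$ and $\lambda(X)\ge c/2>s$. Hence $\lambda'=(\lambda-s\mu)^+$ is a nonzero measure dominated by both $\lambda$ and $\nu$. Since $\nu$ is ergodic, every set of positive $\nu$-measure is charged by some $T^i_*\lambda'$. The densities of $L\sum_{i<L}T^i_*\lambda'$ with respect to $\nu$ therefore increase to infinity almost everywhere as $L\to\infty$. Put
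\[
\Lambda=L\sum_{i<L}T^i_*\lambda,\qquad\Lambda_j=L\sum_{i<L}T^i_*\lambda_j ,
\]
with $L$ fixed so large that $\min(m,\Lambda)$ has mass at least $1/(1+\gamma)$. Let $m'$ be the normalization of $\min(m,\Lambda)$. Then $m'\le(1+\gamma)m$ and $m'\le2\Lambda$.

Approximate $dm'/d\Lambda$ in $L^1(\Lambda)$ by continuous functions $g_l:X\to[0,2]$. Since $\Lambda_j\to\Lambda$, we have $g_{l(j)}\Lambda_j\to m'$ if $l(j)\to\infty$ slowly enough. Let $m_j$ be the normalization of $g_{l(j)}\Lambda_j$. Then (i) holds, and $m_j\le3\Lambda_j\ll\nu_j$ for large $j$. Property (ii) follows from $\|\lambda_j\|_{t'}\le B_0$ and \eqref{e:push}. Property (iii) follows from \eqref{e:dev}, with $N\ge2(k+L)/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:engine}]
The ergodic measures form a dense $G_\delta$ subset of $\cC$. For each open $O$ meeting $X_\cC$, the set $\{\mu\in\cC:\mu(O)>0\}$ is open, and it is dense by convexity. By Baire's theorem, the set $\cE$ of ergodic measures in $\cC$ with support $X_\cC$ is dense in $\cC$.

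\smallskip
\textbf{Step 1: the route.} Since $K$ is compact and connected, there are $\alpha_i\in K$ such that $\rho(\alpha_i,\alpha_{i+1})\to0$ and every tail of $(\alpha_i)$ is dense in $K$. Form a sequence $(\mu_k,r_k)$ by repeating the pair $(\alpha_i,1/i)$ exactly $q_i\geq1$ times, where $(1-\frac{c}{8i})^{q_i}<1/i$. Put $s_k=cr_k/8$. Suppose that
\begin{equation}\label{e:route}
\rho\big(\nu_{k+1},(1-s_k)\nu_k+s_k\mu_k\big)\le2^{-k}\qquad(k\ge1).
\end{equation}
We claim that $K$ is the set of limit points of $(\nu_k)$. If all errors in \eqref{e:route} vanish, then during the $i$-th run the sequence moves along a segment towards $\alpha_i$ and ends within $1/i$ of it, so the claim holds. In general, the distance $e_k$ from this exact sequence satisfies $e_{k+1}\le(1-s_k)e_k+2^{-k}$. Since $\prod(1-s_k)=0$, we get $e_k\to0$.

\smallskip
\textbf{Step 2: the induction.} Take an open $U'$ meeting $X_\cC$ with $\overline{U'}\subseteq U$, and take $\nu_1\in\cE$. By ergodicity, some $T^i_*(\nu_1|_{P(\nu_1)})$ charges $U'$. Let $m_1$ be its normalized restriction to $U'$. By \eqref{e:push} we may fix $B$ with $\|m_1\|_t<B<\infty$.

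Once $\nu_l$ and an integer $N_l\geq l$ are chosen, let $F_l(N)$ be the set of $x$ such that
\begin{equation}\label{e:bad}
\rho(\Upsilon_n(x),\nu_l)\ge2r_l\ \text{ for some }n\in[N_l,N],\quad\text{or}\quad
\max_{y\in X_\cC}\ \min_{l\le n\le N_l}d(y,T^nx)\ge1/l .
\end{equation}
This set is closed when $N<\infty$. We construct $\nu_k\in\cE$ satisfying \eqref{e:route}, probability measures $m_k\ll\nu_k$, and integers $N_1<N_2<\cdots$, such that
\begin{gather}
\|m_k\|_t<B,\qquad m_k(X\setminus U')<\tfrac12,\qquad m_k(F_l(N_{l+1}))<2^{-l}\quad(l<k),\label{e:ind1}\\
m_k(F_k(\infty))<2^{-k}.\label{e:ind2}
\end{gather}
Whenever $m_k\ll\nu_k\in\cE$, condition \eqref{e:ind2} holds for all large $N_k$. This is because $\nu_k$-almost every point is generic for $\nu_k$ and has $\omega$-limit set $X_\cC$. In particular the induction starts.

Suppose stage $k$ is complete. Choose $\gamma$ so small that the finitely many strict inequalities \eqref{e:ind1} and \eqref{e:ind2} hold for $(1+\gamma)m_k$. Apply Lemma~\ref{l:step} to $r_k,\nu_k,\mu_k,m_k$ and a sequence in $\cE$ converging to $(1-s_k)\nu_k+s_k\mu_k$. By \eqref{e:usc} and the portmanteau theorem, all sufficiently late measures given by the lemma satisfy \eqref{e:ind1}. They also satisfy \eqref{e:ind2}, because by (iii) they give $F_k(\infty)$ the same mass as the closed set $F_k(N)$. Let $(\nu_{k+1},m_{k+1})$ be such a late pair, satisfying \eqref{e:route} as well, and then choose $N_{k+1}$ large. Since $F_k(N_{k+1})\subseteq F_k(\infty)$, stage $k+1$ is complete.

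\smallskip
\textbf{Step 3: the limit.} Let $m$ be a limit point of $(m_k)$. Then $m(X_\cC)=1$ and $m(\overline{U'})\ge1/2$. Since Bowen balls are open, $m(B_n(x,\eps/2))\le Be^{-tn}$ for all $x,n$. Let $O_l\subseteq F_l(N_{l+1})$ be the open set defined by strict inequalities in \eqref{e:bad}. Then $m(O_l)\le2^{-l}$, so $m$-almost every $x$ lies in only finitely many $O_l$. Such a point $x\in X_\cC$ has $\omega_T(x)=X_\cC$, and $M_x=K$ by Step 1. The set in the theorem thus has positive $m$-measure. By (B3) its entropy is at least $t$. Let $t\to t''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sat}]
For (1), take $\cC=M(T,X)$.

For the lower bound in (2), let $t<\inf_Kh(\cdot,f)$, and let $\cC$ be the closure of the convex set $\{\mu:h(\mu,f)>t\}$. By hypothesis the ergodic measures are dense in $\cC$. By upper semicontinuity, $h(\cdot,f)\ge t$ on $\cC$. Any invariant measure can be mixed with small weight into an element of $K$ without leaving $\cC$, so $X_\cC=C$. Theorem~\ref{t:engine} gives $\htop(G_K\cap D\cap U)\ge t$.

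For the upper bound, fix $\eps,\eta$ and take $f$ from Lemma~\ref{l:count}. Let $\mu\in K$, and let $F$ be its neighbourhood from that lemma. Each point of $G_K$ lies in $X_{n,F}$ for infinitely many $n$. For large $n$, the set $X_{n,F}$ is covered by at most $e^{n(h(\mu,f)+\eta)}$ balls $B_n(\cdot,2\eps)$. Hence $\htop(G_K,2\eps)\le\inf_Kh(\cdot,f)+\eta$. This proves (2), and (3) follows from Lemma~\ref{l:us}.
\end{proof}

\section{Consequences of the Approximate Product Property}\label{s:app}

In this section $T$ has the approximate product property. Given $\delta<1$ and $\eps$, we always take $n$ large enough for tracing.

Let $(Z,\sigma)$ be a compact system and $\mathbf x:Z\to X$ a continuous map with finite range. The \emph{tracing system} over $Z$ is
\[
\widetilde Z=\{(\zeta,\tau,z):\ z\text{ traces }(\mathbf x(\sigma^i\zeta))_{i\ge0}\text{ with gaps }\tau\},\qquad
\widetilde T(\zeta,\tau,z)=(\sigma\zeta,\sigma\tau,T^{\tau_0}z).
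\]
It is a compact extension of $Z$; compare the invariant sets in \cite{PS05,Su2}. If $Z$ is minimal, every minimal set $\Xi\subseteq\widetilde Z$ projects onto $Z$. Since the gaps are bounded, the $z$-coordinates of the points of $\Xi$ are almost periodic for $T$. They all lie in one minimal set $Y_\Xi\subseteq X$.

\subsection{Minimal sets at every scale}

\begin{Prop}\label{p:dense}
Given $\mu\in M(T,X)$, an observation $f$ and $\eta>0$, there is a minimal set $Y$ all of whose invariant measures are within $\eta$ of $\mu$, and which carries an ergodic $\nu$ with $h(\nu,f)>h(\mu,f)-\eta$.
\end{Prop}

\begin{proof}
The last term of \eqref{e:def} is continuous in $\mu$, so it suffices to prove the statement with $h(Q_\nu)$ and $h(Q_\mu)$ in place of $h(\nu,f)$ and $h(\mu,f)$. Fix a small $\delta>0$. Choose $\eps$ so that, whenever $d(x,y)\le\eps$, both $\rho(\delta_x,\delta_y)$ and the total variation distance between $f(x)$ and $f(y)$ are at most $\delta$. Sampling the ergodic decomposition gives ergodic $\mu_0,\dots,\mu_{p-1}$ whose mean $\bar\mu$ satisfies $\rho(\bar\mu,\mu)<\delta$ and $h(Q_{\bar\mu})>h(Q_\mu)-\delta$. Write $Q_l=Q_{\mu_l}$, with $l$ read modulo $p$.

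By the Birkhoff and Shannon--McMillan theorems, for large $n$ the points $x$ with
\begin{equation}\label{e:typ}
\rho(\Upsilon_n(x),\mu_l)<\delta,\qquad-\sum_{w\in\cA^n}p_n(x,w)\log Q_l[w]_n>n(h(Q_l)-\delta)
\end{equation}
have $\mu_l$-measure greater than $1/2$. Sample from $\mu_l$ conditioned on this set. For large $N$, the law of large numbers gives points $x_{l,1},\dots,x_{l,N}$, not necessarily distinct, satisfying \eqref{e:typ} and
\begin{equation}\label{e:dom}
\frac1N\sum_{j=1}^Np_n(x_{l,j},w)\le2Q_l[w]_n\qquad(w\in\cA^n).
\end{equation}
Identify the alphabet of $\Sigma_{N^p}$ with $\{1,\dots,N\}^p$, and let $Z$ be the tower of height $p$ over $\Sigma_{N^p}$. On level $l$ above the letter $(j_0,\dots,j_{p-1})$, let $\mathbf x$ take the value $x_{l,j_l}$. Choose a minimal $\Xi\subseteq\widetilde Z$ and put $Y=Y_\Xi$.

Over any $p$ consecutive blocks, the empirical measure of a tracing point is within $4\delta$ of $\bar\mu$. So on all sufficiently long windows it is within $6\delta$ of $\mu$. Since $Y$ is the orbit closure of such a point, all invariant measures on $Y$ are within $6\delta$ of $\mu$.

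Fix $k$. Choose uniformly at random one of the words of length $k$ in $\Sigma_{N^p}$; there are at least $(N^p/2)^k$ of them. To each word assign a point $(\zeta,\tau,z)\in\Xi$ with $\zeta$ on level $0$ and beginning with that word. Let $x_0,\dots,x_{kp-1}$ be the first traced points. Given these data, draw $w$ from $P_z$, and draw independent words $u^i\in\cA^n$ with laws $p_n(x_i,\cdot)$. Do this so that each pair $(u^i_j,w_{t_i+j})$ is optimally coupled. The average probability of disagreement in these pairs is at most $2\delta$.

By \eqref{e:dom}, the law of $u=(u^i)_{i<kp}$ is at most $4^{kp}\prod_iQ_i[u^i]_n$. With \eqref{e:typ} this gives
\[
H(u)\ge kp\,\big(n(h(Q_\mu)-2\delta)-\log4\big).
\]
Put $L=\lfloor kpn(1+\delta)\rfloor$. Each $\tau_i$ takes at most $n+1$ values, so Fano's inequality gives
\[
H(u)\le H(w_0\dots w_{L-1})+kp\log(n+1)+kpn\,\Phi(2\delta).
\]
Let $\lambda_k$ be the law of $z$, so that $w$ has law $\int P_z\,d\lambda_k$. Let $\nu'$ be a limit point of $\frac1L\sum_{i<L}T^i_*\lambda_k$ as $k\to\infty$. It is an invariant measure on $Y$. Misiurewicz's argument for the variational principle \cite[proof of Theorem 8.6]{Wa}, applied in $\cA^\N$, gives $h(Q_{\nu'})\ge\liminf_k\frac1LH(w_0\dots w_{L-1})$. Therefore
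\[
(1+\delta)\,h(Q_{\nu'})\ge h(Q_\mu)-2\delta-\Phi(2\delta)-\tfrac1n\log(4n+4).
\]
Take $\delta$ small and $n$ large, and let $\nu$ be an ergodic component of $\nu'$ with $h(Q_\nu)\ge h(Q_{\nu'})$.
\end{proof}

\subsection{Exact averages in an extension}

Tracing controls a Birkhoff average only up to a fixed error. The next lemma reaches an exact value without leaving a given extension.

\begin{Lem}\label{l:ivt}
Let $\pi:\Xi\to Z$ be a factor map of compact metric systems, and suppose that the ergodic measures of $Z$ are dense. Let $\psi$ and $\ell$ be continuous functions on $\Xi$ and $Z$ with $|\psi-\ell\circ\pi|\le\gamma$. Suppose that $Z$ has ergodic measures $\theta_\pm$ with $\int\ell\,d\theta_-<-\gamma$ and $\int\ell\,d\theta_+>\gamma$. Then $\psi$ has integral $0$ for some ergodic measure on $\Xi$.
\end{Lem}

\begin{proof}
For an invariant measure $\theta$ on $Z$, let $g(\theta)$ be the maximum of $\int\psi$ over its invariant lifts. Then $g$ is u.s.c.\ and $|g(\theta)-\int\ell\,d\theta|\le\gamma$. Put $B=\max|\psi|$. We construct ergodic measures $\theta_k$ with $g(\theta_k)<0$, starting from $\theta_1=\theta_-$.

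Given $\theta_k$, write $\theta_k^s=(1-s)\theta_k+s\theta_+$. A lift of $\theta_k^s$ splits into its parts over the generic points of $\theta_k$ and of $\theta_+$. So $g(\theta_k^s)\le(1-s)g(\theta_k)+sB$. Also $v(\theta_k^s)\le2s$, where $\rho$ and $v$ now refer to $Z$. By upper semicontinuity and compactness, there is $r_k>0$ such that for all $s\in[0,1]$,
\begin{equation}\label{e:near}
\rho(\theta,\theta_k^s)\le r_k\quad\Longrightarrow\quad g(\theta)<sB+1/k\ \text{ and }\ v(\theta)<2s+1/k .
\end{equation}
Put $s_k=-g(\theta_k)/(4B)\in(0,\frac14]$. Then $g(\theta_k^{s_k})\le g(\theta_k)/2<0$. Choose an ergodic $\theta_{k+1}$ so close to $\theta_k^{s_k}$ that $g(\theta_{k+1})<0$, their distance is at most $2^{-k}\min_{i\le k}r_i$, and their integrals of $\ell$ differ by at most $2^{-k}$.

For every $k$ we have $\int\ell\,d\theta_k<\gamma$, and hence
\[
\int\ell\,d\theta_{k+1}\ge\int\ell\,d\theta_k+s_k\Big(\int\ell\,d\theta_+-\gamma\Big)-2^{-k}.
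\]
Thus $\sum s_k<\infty$ and $g(\theta_k)\to0$. Let $\theta$ be a limit point of $(\theta_k)$. Upper semicontinuity gives $g(\theta)\ge0$. For each $k$, summing the errors shows that $\theta$ is within $r_k$ of $\theta_k^s$ for some $s\le\sum_{i\ge k}s_i$. By \eqref{e:near}, $g(\theta)\le0$ and $v(\theta)=0$. So $\theta$ is ergodic and $g(\theta)=0$. The maximizing lifts of $\theta$ form a closed face of the set of invariant measures of $\Xi$. Any extreme point of this face has the required properties.
\end{proof}

\subsection{The two ends of the recurrence chain}

\begin{Prop}\label{p:ends}
Let $\phi$ be continuous and $t>0$. Suppose that $\mu_\pm$ are ergodic, $h_{\mu_\pm}>t$, and $a_\pm=\int\phi\,d\mu_\pm$ satisfy $a_-<0<a_+$. Then each of the sets
\[
R_{\phi,0}\cap R\cap A\setminus Per,\qquad I_\phi\cap A\setminus Per,\qquad I_\phi\cap\Omega\setminus Rec,\qquad I_\phi\cap Rec\setminus BR
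\]
has entropy at least $t$.
\end{Prop}

\begin{proof}
Take distinct ergodic measures $\theta_\pm$ on the subshift $Z_0$ of (Q4). They are mutually singular, so there is a continuous $\sg:Z_0\to\{-,+\}$ for which $\ell=a_{\sg(\cdot)}$ satisfies $\int\ell\,d\theta_-<0<\int\ell\,d\theta_+$. Put $\Delta=a_+-a_-$. Fix $\gamma>0$ smaller than $\Delta/20$ and than both numbers $|\int\ell\,d\theta_\pm|$.

Choose $t'$ with $t<t'<\min h_{\mu_\pm}$, and take $\delta^*,\eps^*$ from (Q1) for both measures. Take $\delta<\delta^*/2$ and $\eps\le\eps^*/4$ small, with $\delta\|\phi\|_\infty\le\gamma/10$. Then take $n$ large and $N=\lceil e^{t'n}\rceil$. We obtain two $(\delta^*,n,\eps^*)$-separated sets $\{x_{\pm,1},\dots,x_{\pm,N}\}$, and we can arrange that
\begin{equation}\label{e:rate}
\log(N/2)-\log(2n+2)\ge t(1+\delta)n
\end{equation}
and that every $z$ tracing a sequence $(x_{e_i,\zeta_i})_i$ satisfies
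\begin{equation}\label{e:block}
\big|\tfrac1nS_{\tau_i}\phi(T^{t_i}z)-a_{e_i}\big|\le\gamma\qquad(i\ge0).
\end{equation}

\textbf{Step 1: an entropy criterion.} \emph{Let $E\subseteq X$. Suppose that for almost every $\zeta\in\Sigma_N$ there are signs $(e_i)$ such that a point of $E$ traces $(x_{e_i,\zeta_i})$. Then $\htop(E)\ge t$.}

Consider a ball $B_m(y,\eps)$ and put $k=\lfloor m/((1+\delta)n)\rfloor$. Two tracing points in this ball with the same $\tau_i,e_i$ for $i<k$ have the same $\zeta_i$ for $i<k$. Indeed, the corresponding traced segments are $4\eps$-close at all but $2\delta n<\delta^*n$ times. So the ball accounts for at most $(2n+2)^k$ cylinders of length $k$. By (B1) and (Q3), a set of full measure in $\Sigma_N$ has entropy greater than $\log(N/2)$. Hence any cover of $E$ by balls $B_{m_j}(y_j,\eps)$ with large $m_j$ satisfies
\[
1\le\sum_j(2n+2)^{k_j}(N/2)^{-k_j}\le e^{t(1+\delta)n}\sum_je^{-tm_j},
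\]
by \eqref{e:rate}. This proves the criterion.

\smallskip
\textbf{Step 2: almost periodic points.} The product $Z=Z_0\times\Sigma_N$ is minimal. Indeed, every power of $\sigma$ is minimal on $\Sigma_N$, because its measure is mixing. A Toeplitz point $y\in Z_0$ returns to each of its neighbourhoods along all multiples of some integer. So a minimal subset of $Z$, which must meet $\{y\}\times\Sigma_N$, contains that set and equals $Z$.

Put $\mathbf x(y,\zeta)=x_{\sg(y),\zeta_0}$ and choose a minimal $\Xi\subseteq\widetilde Z$. By \eqref{e:block}, Lemma~\ref{l:ivt} applies to $\Xi\to Z_0$ with $\psi=\frac1nS_{\tau_0}\phi(z)$. It gives an ergodic $\tilde\theta$ with $\int\psi\,d\tilde\theta=0$. Let $\nu$ be the normalization of $\int\sum_{i<\tau_0}\delta_{T^iz}\,d\tilde\theta$. It is a factor of the tower of height $\tau_0$ over $\tilde\theta$, so it is $T$-ergodic. Also $S_\nu=Y_\Xi$ and $\int\phi\,d\nu=0$. For $\tilde\theta$-almost every point we have $z\in G_\nu$, and $\tilde\theta$ projects to the unique measure of $\Sigma_N$. By Step 1, $\htop(G_\nu\cap Y_\Xi)\ge t$. As $t>0$, the minimal set $Y_\Xi$ is not periodic. This settles the first set.

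By Theorem~\ref{t:sat}(1), some $y\in Z_0$ has both $\theta_-$ and $\theta_+$ in $M_y$. For every $\zeta\in\Sigma_N$ there is a point of $\Xi$ over $(y,\zeta)$. By \eqref{e:block}, the Birkhoff averages of $\phi$ at its $z$-coordinate have negative lower limit and positive upper limit. Step 1 settles the second set.

\smallskip
\textbf{Step 3: non-recurrent points.} Now use the tracing system over the full shift on $\{-,+\}\times\{1,\dots,N\}$. Fix a multiple $q$ of $3$ with $4\|\phi\|_\infty/q\le\gamma/2$. By \eqref{e:block}, for $t_i\le m<t_{i+1}$ and all $k\geq1$,
\begin{equation}\label{e:win}
\Big|\frac{S_{qn}\phi(T^mz)}{qn}-\frac1q\sum_{j=i}^{i+q-1}a_{e_j}\Big|<\frac\Delta{10},\qquad
\Big|\frac{S_{t_k}\phi(z)}{t_k}-\frac1k\sum_{j<k}a_{e_j}\Big|<\frac\Delta{10}.
\end{equation}
Concatenate the words $(-,+,+)$ and $(-,-,+)$ so that the frequency of $+$ has lower limit $1/3$ and upper limit $2/3$. Replace the first $q$ signs by $+$, and call the result $e$. Let $z$ trace $(x_{e_i,\zeta_i})$. By \eqref{e:win}, $z$ belongs to $I_\phi$ and to the open set
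\[
O=\{y:\ S_{qn}\phi(y)/(qn)>a_+-\Delta/5\}.
\]
If at least a third of $e_i,\dots,e_{i+q-1}$ are minus signs, then $T^mz\notin O$ for $t_i\le m<t_{i+1}$. This holds for all $i\ge q$, so $z\notin Rec$. Over each periodic sequence of the full shift there is a tracing point in $A$. By compactness, over $(e,\zeta)$ there is one in $\overline A\subseteq\Omega$. Step 1 settles the third set.

\smallskip
\textbf{Step 4: recurrent points outside $BR$.} Given $\zeta\in\Sigma_N$, choose multiples $k_j$ of $3$ with $k_1>q$, $k_{j+1}\ge3k_j$ and $\sigma^{k_j}\zeta\to\zeta$. Define $e'$ recursively by $e'_{k_j+i}=e'_i$ for $0\le i<j$, and $e'_i=e_i$ elsewhere. Then $(e',\zeta)$ is recurrent. A recurrent point has a recurrent lift to any compact extension: apply to any lift an idempotent of the enveloping semigroup that fixes the base point. So $(x_{e'_i,\zeta_i})$ is traced by some $z\in Rec$.

The sequences $e'$ and $e$ agree on $[0,q)$ and differ on a set of density zero, so $z\in O\cap I_\phi$. Let $J$ be the set of sums of an integer in $[0,q)$ and finitely many distinct $k_j$. An interval of length $k_j/2$ contains at most $q2^j$ elements of $J$, so $J$ has upper Banach density zero. We have $e'_i=-$ at every multiple $i$ of $3$ outside $J$. Thus $z$ can visit $O$ during its $i$-th block only if $[i,i+q)$ meets $J$. Hence $z\notin BR$, and Step 1 settles the fourth set.
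\end{proof}

\section{Proofs of the Gap Theorems}\label{s:proofs}

Reading the recurrence type from the supports of the measures in $K$ is the method of \cite{Ti,HTW}. To keep all the entropy at one scale, we give one fixed measure a weight close to $1$ in every element of $K$.

\begin{proof}[Proof of Theorem~\ref{t:gaps}]
The hypothesis implies that $C$ is not minimal and $T$ is not uniquely ergodic. By Theorem~\ref{t:sat}(1) and Lemma~\ref{l:rec}, the set $\cN=\{\mu:S_\mu\ne C\}$ is convex. It is also dense in $M(T,X)$.

Suppose first that $\Int L_\phi\ne\emptyset$. Fix $a\in\Int L_\phi$ and $t<H_\phi(a)$. By Lemma~\ref{l:basic}(c), there is $f$ for which the convex set
\[
\cC_a=\Big\{\mu:\int\phi\,d\mu=a,\ h(\mu,f)>t\Big\}
\]
is nonempty. Arbitrarily close to each $\mu\in\cC_a$ there are ergodic $\mu_\pm\in\cN$ with
\begin{equation}\label{e:pm}
h(\mu_\pm,f)>t,\qquad\int\phi\,d\mu_-<a<\int\phi\,d\mu_+ .
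\end{equation}
To find them, mix into $\mu$ a little of a measure with smaller or larger integral, and apply the hypothesis. A convex combination $\mu^*$ of $\mu_-$ and $\mu_+$ then lies in $\cC_a\cap\cN$.

\smallskip
\textbf{Step 1: the set $E_1$.} If $\mu_\pm$ are within $r$ of $\mu$, then so is $\mu^*$, and $v(\mu^*)\le2r$. So each set $\{v<1/k\}$ is open and dense in $\overline{\cC_a}$. The same holds for $\{\mu:\mu(O)>0\}$ when $O$ is open and meets $C$. Indeed, some measure with integral $a$ charges $O$, and it can be mixed in with small weight. By Baire's theorem, as in \cite{Su2}, the set $\overline{\cC_a}$ contains an ergodic $\nu$ with $S_\nu=C$. Then $h(\nu,f)\ge t$ and $G_\nu\cap D\subseteq E_1\cap R_{\phi,a}$. Theorem~\ref{t:sat}(2) gives $\htop(G_\nu\cap D\cap U)\ge t$.

\smallskip
\textbf{Step 2: the sets $E_2,\dots,E_7$.} Fix $\mu^*\in\cC_a\cap\cN$ and $a'\in\Int L_\phi$. Take a dense sequence in $\cN$. Combine each term, with positive weight, with another element of $\cN$ so that the integral of $\phi$ becomes $a'$. This gives $\kappa_1,\kappa_2,\ldots\in\cN$ with integral $a'$ whose supports have dense union in $C$. We may assume $\kappa_1\ne\mu^*$. The measure $\kappa=\sum_i2^{-i}\kappa_i$ has support $C$.

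Choose $s\in(0,1)$ with $(1-s)h(\mu^*,f)>t$. Put $K=(1-s)\mu^*+sK'$, where $K'$ is one of the following compact connected sets and brackets denote segments. The last column follows from Lemma~\ref{l:rec}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c}
$K'$ & supports of the measures in $K$ & $G_K\cap D\subseteq$\\\hline
$\{\kappa\}$ & $C$ (the measure is not ergodic) & $E_2$\\
$\{\mu^*\}$ & proper & $E_3$\\
$[\kappa,\frac12(\kappa+\mu^*)]$ & all equal to $C$ & $E_4$\\
$[\mu^*,\kappa]$ & one proper, the others $C$ & $E_5$\\
$\bigcup_i[\mu^*,(1-\frac1i)\mu^*+\frac1i\kappa_i]$ & all proper, with dense union & $E_6$\\
$[\mu^*,\kappa_1]$ & inside $S_{\mu^*}\cup S_{\kappa_1}\neq C$ & $E_7$
\end{tabular}
\end{center}
In each case $\inf_Kh(\cdot,f)>t$, so $\htop(G_K\cap D\cap U)\ge t$. If $a'=a$, then $G_K\subseteq R_{\phi,a}$. If $a'\ne a$, then $G_K\subseteq I_\phi$ in the last four rows.

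\smallskip
\textbf{Step 3.} Let $t\to H_\phi(a)$. With (B2), this proves the assertions about $R_{\phi,a}$. By the variational principle and affinity of entropy,
\begin{equation}\label{e:sup}
\sup_{a\in\Int L_\phi}H_\phi(a)=\htop(T).
\end{equation}
This proves the assertions about $I_\phi$, $R_\phi$ and $X$. If $\Int L_\phi=\emptyset$, then $I_\phi=\emptyset$ and $R_\phi=X$. In that case apply the above to a function that distinguishes two invariant measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
There is nothing to prove if $\htop(T)=0$. Otherwise $T$ is not uniquely ergodic, by (Q2). All invariant measures live on $C$, so for small $\eta$ the set $Y$ of Proposition~\ref{p:dense} differs from $C$. Hence Theorem~\ref{t:gaps} applies. It gives (3) and all the asserted gaps except $A\setminus Per$, $Rec\setminus BR$ and $\Omega\setminus Rec$.

For these, let $a\in\Int L_\phi$ and $0<t<H_\phi(a)$. The measures in \eqref{e:pm} satisfy the hypotheses of Proposition~\ref{p:ends} for $\phi-a$. Thus $R_{\phi,a}\cap A\setminus Per$ has entropy $H_\phi(a)$, and each of the three gaps meets $I_\phi$ in a set of entropy at least $H_\phi(a)$. We conclude by \eqref{e:sup}, treating the case $\Int L_\phi=\emptyset$ as before.
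\end{proof}

\section{Two Examples}\label{s:ex}

\subsection{The square-free subshift}

Let $X\subseteq\{0,1\}^\N$ consist of the sequences whose set of ones misses a residue class modulo $p^2$ for every prime $p$. It has positive entropy and a fully supported invariant measure, and $\{0^\infty\}$ is its only minimal set \cite{Sa}. By Theorem~\ref{t:main}, it cannot have the approximate product property. Its ergodic measures are entropy-dense \cite{KKK}.

Given an ergodic $\nu$ and a prime $q$, take an ergodic joining of $\nu$ with the rotation on $\mathbb Z/q\mathbb Z$. Set the current symbol to $0$ whenever the rotation is at $0$. This gives ergodic measures $\nu_q$ on $X$ with $\nu_q\to\nu$ and $h_{\nu_q}\ge h_\nu-(\log2)/q$. Every sequence in $S_{\nu_q}$ misses a class modulo $q$, whereas the square-free integers miss none. So $S_{\nu_q}\neq X$. By Lemma~\ref{l:us}, Theorem~\ref{t:gaps} applies to $X$.

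In \cite{DHLT}, a point is classified by recording which of the inclusions
\[
\emptyset\subseteq\bigcap_{\mu\in M(T,\omega_T(x))}S_\mu\subseteq\bigcap_{\mu\in M_x}S_\mu\subseteq C_x\subseteq\overline{\bigcup_{\mu\in M(T,\omega_T(x))}S_\mu}\subseteq\omega_T(x)\subseteq\overline{\{T^nx:n\geq0\}}
\]
are strict ($0$) and which are equalities ($1$). The existence of the cases
\[
011011,\quad010111,\quad010011,\quad001011,\quad000111,\quad000011
\]
is left open there. In the square-free subshift, finite unions of proper supports are proper, while the union of all of them is dense. So there are invariant measures with $\{0^\infty\}=S_{\lambda_0}\subsetneq S_{\lambda_1}\subsetneq S_{\lambda_2}\subsetneq S_{\lambda_3}=X$. By Theorem~\ref{t:sat}(1), the six cases occur in $G_K\cap D$, with $K$ equal to
\[
\{\lambda_0\},\quad[\lambda_0,\lambda_3],\quad[\lambda_0,\lambda_1],\quad\{\lambda_1\},\quad[\lambda_1,\lambda_3],\quad[\lambda_1,\lambda_2]
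\]
respectively.

\subsection{Entropy density alone is not enough}

\begin{Prop}
There is a system with $0<\htop(T)<\infty$ and $\htop(I)=0$ in which the ergodic measures of maximal entropy with support different from $C$ are dense in $M(T,X)$.
\end{Prop}

\begin{proof}
Consider $0$--$1$ arrays with rows $1,2,\dots$ and columns $0,1,\dots$, under the shift of columns. We define words $w_j$ (finite strings of columns) that vanish in the rows $\ge j$, starting with a single zero column $w_1$. Let $Y_j$ be the set of arrays obtained from a shift of $w_j^\infty$ by writing an element of $\Sigma_2$ in row $j$. Since the measure of $\Sigma_2$ is mixing, $Y_j$ has a unique invariant measure $\mu_j$. Its entropy is $h:=\htop(\Sigma_2)>0$.

List probability vectors $p^j$ on $\{1,\dots,j-1\}$, for $j\ge2$, so that each finitely supported rational probability vector occurs infinitely often. Choose $L_j\ge j$ such that $\rho(\Upsilon_n(y),\mu_i)<1/j$ whenever $i<j$, $n\ge L_j$ and the first $n$ columns of $y$ form a word of $Y_i$. Put $w_j=u_{j,1}\cdots u_{j,j-1}$. Here $u_{j,i}$ is a word of $Y_i$, of length at least $L_j$, which is a power of $w_i$ outside row $i$. Choose the lengths so that their proportions are within $1/j$ of $p^j$ in $\ell^1$. Then $\rho(\mu_j,\sum_ip^j_i\mu_i)\to0$, so the closure of $\{\mu_j\}$ is convex. Let $X=\overline{\bigcup_jY_j}$.

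Let $\pi_J$ set the rows $>J$ to zero, and put $\mathcal U_J=\{u_{l,i}:i\le J<l\}$. By induction, $\pi_Jw_j$ is a concatenation of words of $\mathcal U_J$ for every $j>J$. There are finitely many such words of each length. Passing to limits, we find that for each $x\in X$ some shift of $\pi_Jx$ either
\begin{enumerate}
\item[(a)] lies in $Y_1\cup\dots\cup Y_J$, or
\item[(b)] is an infinite concatenation of words of $\mathcal U_J$.
\end{enumerate}
Apply this to a generic point of an ergodic $\nu$. It shows that $(\pi_J)_*\nu$ is within $1/J$ of the convex hull of $\mu_1,\dots,\mu_J$. Letting $J\to\infty$, we see that $\{\mu_j\}$ is dense in $M(T,X)$.

For $t>0$ and large $J$, we have $\sum_{u\in\mathcal U_J}e^{-t|u|}\le\sum_{l>J}le^{-tl}<1$. Covering by $k$-fold concatenations shows that the sequences $\pi_Jx$ of type (b) form a set of entropy at most $t$. Also $\htop(E)=\lim_J\htop(\pi_JE)$ for every $E\subseteq X$. It follows that $\htop(T)=h$. If $x\in I$, then $\pi_Jx$ is irregular, and hence of type (b), for all large $J$. So $I$ is a countable union of sets of entropy zero.
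\end{proof}

Thus the words ``at every scale'' cannot be removed from Theorem~\ref{t:gaps}, and uniform separation cannot be removed from Theorem~\ref{t:sat}(3). We end with the case that Theorem~\ref{t:main} leaves open.

\begin{Que}
Under the approximate product property, does $\{BR,Rec,\Omega\}$ have full entropy gaps with respect to $R_\phi$, and with respect to $R_{\phi,a}$ for $a\in\Int L_\phi$?
\end{Que}

\end{document}
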